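\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\bm\beta}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\framed}[1]{\par\medskip\noindent
\fbox{\begin{minipage}{0.97\linewidth}#1\end{minipage}}\par\medskip}

\begin{document}

\title{The Complete Bilinear Hierarchy for $nT$ $\tau$-functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bilinear difference equations satisfied by the $\tau$-functions of type $nT$, for which Addabbo and Bergvelt found equations of length $3,4,\dots,n+1$. The equations are graded by a base point and a shape $d\in\Z_{\ge0}^{2n}$. If $d$ has $s$ nonzero entries, with sum $2m$, the corresponding equations form a space of dimension $\binom{s-1}{m+1}$, and we give an explicit basis. The length needed to span the hierarchy has order $4^n/\sqrt n$. For $n=3$ the basis consists of the translates of $71$ equations, of lengths $3,4,5$ and $7$.

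We also prove a converse for solutions that do not vanish on the positive cone. Without this hypothesis, no family of polynomial identities of bounded degree characterizes the $\tau$-functions.
\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

Many discrete integrable systems can be written as bilinear equations for a function on a lattice. The basic example is the three term equation of Hirota and Miwa \cite{Hi,Mi}, known in representation theory and combinatorics as the $T$-system of type $A$. Its solutions include matrix elements of infinite matrix groups on fermionic Fock space, and such matrix elements usually satisfy many other equations as well.

Addabbo and Bergvelt \cite{AB1}, extending their work on loop groups \cite{AB2}, attach to a lower triangular element $g$ of $GL_\infty^{(n)}$ a family of matrix elements $\tau_\bk^{(\bb)}(g)$ on $n$-component Fock space. Here $\bk$ lies in the root lattice $A_{n-1}$ and $\bb\in\Z^n$. Their main result is that these $\tau$-functions of type $nT$ satisfy ``short'' bilinear relations, of length $3,\dots,n$, and ``long'' ones, of length $n+1$.

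This raises two questions. Which bilinear difference equations do the $\tau$-functions satisfy altogether? And is every solution of these equations a $\tau$-function? We answer both.

Let us sketch the answer to the first. The labels $(\bk,\bb)$ are the points $x=(-\bb-\bk,\bb)$ of the root lattice $A_{2n-1}\subset\Z^{2n}$. A product of $\tau$-functions at $x$ and $x'$ has a \emph{shape} $d$, with entries $d_i=\abs{x_i-x'_i}$. Suppose that $d$ has $s$ nonzero entries and that their sum is $2m$. To any $m+1$ of these $s$ positions we attach an equation, an alternating sum over the subsets of weight $m$, see Theorem \ref{thm:relations}. Our main result, Theorem \ref{thm:complete}, says that the equations which avoid one chosen position form a \emph{basis} of the space of all bilinear difference equations of type $nT$. So for a given base point the number of independent equations of shape $d$ is
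\[
\binom{s-1}{m+1}.
\]
It depends on the entries of $d$ only through $s$ and $m$, although the number of products of shape $d$ depends on their arithmetic.

The short and long relations belong to the case where $d_i=1$ at all $m+1$ positions. For $n\ge3$ there are equations of a different kind. An example of type $3T$ is
\framed{
\begin{multline}\label{eq:seven}
\tau_{k-1,\ell+1}^{(\alpha+1,\beta,\gamma+1)}\tau_{k+1,\ell-1}^{(\alpha,\beta+2,\gamma)}
+\tau_{k,\ell}^{(\alpha,\beta,\gamma)}\tau_{k,\ell}^{(\alpha+1,\beta+2,\gamma+1)}
+\tau_{k,\ell}^{(\alpha+1,\beta,\gamma+1)}\tau_{k,\ell}^{(\alpha,\beta+2,\gamma)}\\
=\tau_{k,\ell}^{(\alpha,\beta,\gamma+1)}\tau_{k,\ell}^{(\alpha+1,\beta+2,\gamma)}
+\tau_{k,\ell}^{(\alpha+1,\beta,\gamma)}\tau_{k,\ell}^{(\alpha,\beta+2,\gamma+1)}\\
+\tau_{k-1,\ell-1}^{(\alpha+1,\beta,\gamma)}\tau_{k+1,\ell+1}^{(\alpha,\beta+2,\gamma+1)}
+\tau_{k+1,\ell+1}^{(\alpha,\beta,\gamma+1)}\tau_{k-1,\ell-1}^{(\alpha+1,\beta+2,\gamma)}.
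\end{multline}}
\noindent
There are functions that satisfy all short and long relations and violate \eqref{eq:seven}. For general $n$ the hierarchy contains equations with about $4^{n-1}/\sqrt{\pi n}$ terms that cannot be replaced by shorter ones, and twice this length always suffices, see Section \ref{sec:length}.

The second question is treated in Section \ref{sec:converse}. A solution with the right boundary values which has no zeros on the positive cone agrees with a $\tau$-function on every finite set. If zeros are allowed this is false, and it remains false after imposing all polynomial identities up to any given degree.

Several ingredients come from earlier work. Bilinear identities for multicomponent fermions are classical; see \cite{TZ} for a recent account and for equations of Hirota--Miwa type derived from them. Equations of arbitrary length form the discrete KP hierarchy of Ohta, Hirota, Tsujimoto and Imai \cite{OHTI}, and they follow from the three term ones when division is allowed, see \cite{WH}. The passage from $n$ components to the Hirota--Miwa system on $A_{2n-1}$ appears in Doliwa's work on quadrilateral lattices \cite{Do}. The determinants we use are those of Fock and Goncharov \cite{FG}, and the use of graphs to index invariants goes back to Kempe, see \cite{HMSV}. Closest to our main theorem are the criteria of Rhoades and Skandera \cite{RS} and of Danilov, Karzanov and Koshevoy \cite{DKK}, which decide by noncrossing matchings whether a given quadratic expression in minors vanishes. For shapes with all $d_i\le1$ our theorem is the classical description of the quadratic Pl\"ucker relations. The new point is the solution of the problem for all shapes, where only those minors that are $\tau$-functions may occur.

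Throughout, a difference equation is required to hold at every lattice point. We do not classify identities, such as $\tau_{\bm0}^{(\bb)}=1$, that hold only at special points, and we make no completeness claim for the reduction to type $nQ$.

\section{Fermionic Fock Space and $\tau$-Functions.}
\label{sec:fock}

We recall the definitions of \cite{AB1}. Fix $n\ge2$. Let $H^{(n)}$ have basis $e_{a,j}$, where $0\le a\le n-1$ and $j\in\Z$; the vector $e_{a,j}$ is written $e_az^{-j}$ in \cite{AB1}. Let $F^{(n)}$ be its semi-infinite wedge space. The vacuum $v_0$ is the wedge of the $e_{a,j}$ with $j\le0$, and $\langle\,,\rangle$ is the bilinear form for which the elementary wedges are orthonormal.

The translation operators $Q_0,\dots,Q_{n-1}$ preserve this form. They satisfy
\begin{equation}\label{eq:Q}
Q_av_0=e_{a,1}\wedge v_0,\qquad Q_a\circ(e_{a,j}\wedge)=(e_{a,j+1}\wedge)\circ Q_a,
\end{equation}
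and for $b\ne a$ the operator $Q_a$ anticommutes with $Q_b$ and with $e_{b,j}\wedge$. Let $\delta_0,\dots,\delta_{n-1}$ be the standard basis of $\Z^n$, and put $Q^{\bb}=Q_0^{\beta_0}\cdots Q_{n-1}^{\beta_{n-1}}$. Then
\[
Q^{\bb}Q^{\bb'}=\epsilon(\bb,\bb')Q^{\bb+\bb'},\qquad
\epsilon(\bb,\bb')=(-1)^{\sum_{b<a}\beta_a\beta'_b}.
\]
We write elements of $A_{n-1}$ as $\bk=\sum_{i=1}^{n-1}k_i\alpha_i$, with $\alpha_i=\delta_{i-1}-\delta_i$.

The group $GL_\infty^{(n)}$ consists of the invertible matrices that differ from the identity in finitely many entries. The entries in the rows $(a,j)$ and the columns $(b,j')$ form the \emph{block} $(a,b)$. Let $\cN$ be the subgroup of those $g$ for which $g-1$ is supported in the blocks with $a>b$. The $\tau$-functions of type $nT$ are
\[
\tau_\bk^{(\bb)}(g)=\langle Q^{-\bk}v_0,\,Q^{\bb}g(Q^{\bb})^{-1}v_0\rangle,\qquad g\in\cN .
\]
One may also regard the entries of $g$ as formal variables. This gives the same polynomial identities, because each monomial involves only finitely many entries.

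Give the entries in block $(a,b)$ the degree $\delta_b-\delta_a=\alpha_{b+1}+\dots+\alpha_a$. Then $\tau_\bk^{(\bb)}$ is homogeneous of degree $\bk$. In particular
\begin{equation}\label{eq:boundary}
\tau_{\bm0}^{(\bb)}=1,\qquad \tau_\bk^{(\bb)}=0\ \text{ if some }k_i<0 .
\end{equation}

\section{The Root Lattice $A_{2n-1}$ and Determinants.}
\label{sec:det}

Let $u_0,\dots,u_{2n-1}$ be the standard basis of $\Z^{2n}$, and let $\Lambda=\{x\in\Z^{2n}:\sum x_i=0\}$. The map $(\bk,\bb)\mapsto x=(-\bb-\bk,\bb)$ identifies $A_{n-1}\times\Z^n$ with $\Lambda$, and
\begin{equation}\label{eq:kx}
\bk(x)=-\sum_{a=0}^{n-1}(x_a+x_{n+a})\delta_a .
\end{equation}
We write $\tau_g(x)=\tau_\bk^{(\bb)}(g)$. It is convenient to absorb a sign:
\begin{equation}\label{eq:sigma}
\sigma_g(x)=\chi(x)\tau_g(x),\qquad
\chi(x)=\epsilon(\bb,\bb+\bk)=(-1)^{\sum_{0\le b<a<n}x_{n+a}x_b}.
\end{equation}

\begin{defn}
Let $\Omega\subset\Lambda$ be finite. An \emph{origin} for $\Omega$ is a vector $o\in\Z^{2n}$ with $\sum o_i<0$ and $o_i\le x_i$ for all $x\in\Omega$ and all $i$. A function $f\colon\Omega\to\C$ is \emph{determinantal} if there are an origin $o$, a vector space of dimension $-\sum o_i$ with a volume form $\det$, and vectors $v_{i,j}$ in it, such that
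\begin{equation}\label{eq:detfun}
f(x)=\det\bigl(v_{i,j}: 0\le i<2n,\ o_i<j\le x_i\bigr),\qquad x\in\Omega .
\end{equation}
The vectors are listed in the lexicographic order of $(i,j)$.
\end{defn}

A translate of a determinantal function is clearly determinantal.

\begin{lem}\label{lem:gauge}
Let $f$ be determinantal.
\begin{enumerate}
\item For any $\phi_i\colon\Z\to\C^\times$ the function $f(x)\prod_i\phi_i(x_i)$ is determinantal, with the same origin.
\item Any origin for $\Omega$ can be used in \eqref{eq:detfun}.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) multiply $v_{i,j}$ by $\phi_i(j)/\phi_i(j-1)$ and the volume form by $\prod\phi_i(o_i)$.

For (2) it suffices to compare origins $o$ and $o-u_i$. With origin $o-u_i$ the vector $v_{i,o_i}$ occurs in every determinant. If it is zero, then $f=0$. Otherwise move it to the front and pass to the quotient by it. This produces the sign $\prod_{l<i}(-1)^{x_l-o_l}$, which is harmless by (1). In the other direction, adjoin a new basis vector $v_{i,o_i}$.
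\end{proof}

\begin{lem}\label{lem:taudet}
For every $g\in GL_\infty^{(n)}$ the function $\sigma_g$ is determinantal on every finite set $\Omega$.
\end{lem}

\begin{proof}
Choose an even $R>0$ such that $\Omega\subset[-R,R]^{2n}$ and such that $g-1$ is supported in the rows and columns $(a,j)$ with $-R<j\le R$. Let $U$ be the span of these $e_{a,j}$, ordered by increasing $a$ and then by decreasing $j$. For $p\in[-R,R]^n$ let $I(p)=\{(a,j):-R<j\le p_a\}$.

The commutation rules for the $Q_a$ give
\[
e_{a,p_a+1}\wedge Q^pv_0=(-1)^{p_0+\dots+p_{a-1}}Q^{p+\delta_a}v_0 .
\]
As $R$ is even, $Q^pv_0$ is therefore the ordered wedge of the $e_{a,j}$ with $(a,j)\in I(p)$, followed by $Q^{(-R,\dots,-R)}v_0$. Write $x=(p,-q)$, so that $p=-\bb-\bk$ and $q=-\bb$. Since $(Q^{\bb})^{-1}=\pm Q^{-\bb}$ preserves the form,
\[
\tau_g(x)=\langle Q^{-\bb}Q^{-\bk}v_0,gQ^{-\bb}v_0\rangle=\epsilon(\bb,\bk)\det g_{I(p),I(q)},
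\]
and so
\begin{equation}\label{eq:minor}
\sigma_g(x)=\epsilon(q,q)\det g_{I(p),I(q)} .
\end{equation}

For $0\le a<n$ and $-R<j\le R$ define vectors in $U^*$ by
\begin{equation}\label{eq:w}
w_{a,j}=\text{row $(a,j)$ of $g$},\qquad w_{n+a,j}=e^*_{a,1-j}.
\end{equation}
Form the determinant \eqref{eq:detfun} of the $w_{i,j}$ with origin $(-R,\dots,-R)$. Its rows are the rows $I(p)$ of $g$, reversed within each component, followed by the unit rows indexed by the complement of $I(q)$. So it equals $(-1)^{\nu}\det g_{I(p),I(q)}$, where
\[
\nu=\sum_a\binom{R+p_a}{2}+\sum_{b\le a}(R+q_a)(R-q_b)
\equiv\sum_a\binom{R+p_a}{2}+\sum_aq_a+\sum_{b<a}q_aq_b\pmod 2 .
\]
The last sum gives $\epsilon(q,q)$. The other terms each depend on one coordinate of $x$, and Lemma \ref{lem:gauge}(1) removes them.
\end{proof}

\section{Difference Equations of Type $nT$.}
\label{sec:equations}

Introduce variables $t_x$, $x\in\Lambda$. For a polynomial $P$ in these variables and a function $f$, write $P(f)$ for the value of $P$ at $t_x=f(x)$.

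\begin{defn}
The polynomial $P$ is an \emph{$nT$-equation} if it vanishes at $t_x=\chi(x)\tau_g(\xi+x)$ for all $\xi\in\Lambda$ and all $g\in\cN$. It is \emph{bilinear} if it is homogeneous of degree two. Its \emph{length} is the number of its monomials.
\end{defn}

The sign $\chi(x)$ does not depend on $\xi$, so it only renames the coefficients. Thus the $nT$-equations are exactly the difference equations with constant coefficients that hold for all $\bk$, $\bb$ and $g\in\cN$.

The group $\cN$ is much smaller than $GL_\infty^{(n)}$, so one might expect it to impose extra equations. The next lemma shows that it does not.

\begin{lem}\label{lem:universal}
A polynomial is an $nT$-equation if and only if it vanishes on all determinantal functions.
\end{lem}

\begin{proof}
We have $\chi(x)\tau_g(\xi+x)=\chi(x)\chi(\xi+x)\sigma_g(\xi+x)$. As a function of $x$, the factor $\chi(x)\chi(\xi+x)$ is a constant times a character, and it is $1$ if $\xi\in2\Lambda$. So the condition is sufficient, by Lemmas \ref{lem:gauge} and \ref{lem:taudet}.

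Conversely, let $P$ be an $nT$-equation whose variables are indexed by $\Omega\subset(-R,R]^{2n}$. Put
\[
\xi=(-2(n-1)R,\,2R,\dots,2R;\ 0,\dots,0)\in2\Lambda,\qquad
V=\operatorname{span}\{e^*_{0,j}:\xi_0-R<j\le R\},
\]
so that $\dim V=2nR$. Choose arbitrary vectors $\gamma_{a,j}\in V$ for $1\le a<n$ and $-R<j\le3R$. Let $g\in\cN$ have the rows $e^*_{a,j}+\gamma_{a,j}$ for these $(a,j)$, and unit rows elsewhere.

Represent $\sigma_g$ on $\xi+\Omega$ by the vectors \eqref{eq:w}, using a sufficiently large truncation. The vectors $w_{i,j}$ with $j\le\xi_i-R$ occur in every determinant. They are
\begin{itemize}
\item the $e^*_{0,j}$ that do not lie in $V$;
\item for $a\ge1$, the $e^*_{a,j}$ with $j>R$ and the rows $(a,j)$ of $g$ with $j\le R$.
\end{itemize}
Together with the basis of $V$ they form a basis of determinant $\pm1$, independently of the $\gamma_{a,j}$. Modulo these vectors we have, for $-R<j\le R$ and $1\le a<n$,
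\[
w_{0,\xi_0+j}=e^*_{0,\xi_0+j},\qquad w_{n,j}=e^*_{0,1-j},\qquad
w_{a,2R+j}\equiv\gamma_{a,2R+j},\qquad w_{n+a,j}\equiv-\gamma_{a,1-j}.
\]
The first two families consist of $4R$ distinct basis vectors of $V$, since $\xi_0+R\le-R$. The remaining vectors are arbitrary. Up to signs of the vectors and of the volume form, which do not depend on $g$, the function $x\mapsto\sigma_g(\xi+x)$ is the determinantal function of this configuration, with origin $(-R,\dots,-R)$.

Now take any configuration $v_{i,j}$, $-R<j\le R$, in a space of dimension $2nR$, such that the $4R$ vectors $v_{0,j},v_{n,j}$ are independent. A linear isomorphism carries it to one of the configurations just obtained. This multiplies all determinants by one nonzero constant. We can compensate by rescaling $v_{1,1-R}$, which occurs in each of them. So $P$ vanishes on the associated function. Such configurations are Zariski dense because $4R\le2nR$, and the lemma follows from Lemma \ref{lem:gauge}(2).
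\end{proof}

\section{The Relations.}
\label{sec:relations}

The \emph{base} and the \emph{shape} of a monomial $t_xt_{x'}$ are the vectors $z$ and $d$ with
\[
z_i=\min(x_i,x_i'),\qquad d_i=\abs{x_i-x_i'} .
\]
They satisfy $\sum d_i=2m$ and $\sum z_i=-m$ for some integer $m\ge0$. The substitution of Lemma \ref{lem:gauge}(1) multiplies this monomial by $\prod_i\phi_i(z_i)\phi_i(z_i+d_i)$. Distinct pairs $(z,d)$ give distinct characters of the group of all $(\phi_i)$. By Lemma \ref{lem:universal}, \emph{the space of bilinear $nT$-equations is therefore the direct sum of its subspaces $E_{z,d}$ of base $z$ and shape $d$}. Clearly $E_{z,0}=0$.

Fix $z$ and $d\ne0$. Let $A=\{i:d_i>0\}$ and $s=\abs A$. For $S\subset A$ put
\[
d_S=\sum_{i\in S}d_iu_i,\qquad d(S)=\sum_{i\in S}d_i,\qquad
\iota(S)=\sum_{i\in S}\ \sum_{j\in A\setminus S,\ j<i}d_id_j .
\]
Call $S$ \emph{balanced} if $d(S)=m$, and let $Z_d$ be the set of balanced subsets. The monomials of base $z$ and shape $d$ are, up to sign,
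\[
M_S=(-1)^{\iota(S)}\,t_{z+d_S}\,t_{z+d-d_S},\qquad S\in Z_d .
\]
Only complementary sets give the same monomial. Since $\iota(S)+\iota(A\setminus S)=m^2$, we have $M_{A\setminus S}=(-1)^mM_S$.

Let $B=(B_i)_{i\in A}$ be a family of $m\times d_i$ matrices. Define a $2m\times2m$ determinant by
\[
F_B(y)=\det\begin{pmatrix}\cdots&y_iB_i&\cdots\\ \cdots&B_i&\cdots\end{pmatrix}.
\]
This is a homogeneous polynomial of degree $m$ in the variables $y_i$, $i\in A$. Write $F_B(S)$ for its value at the indicator vector of $S$.

\begin{lem}\label{lem:F}
If $S$ is not balanced, then $F_B(S)=0$. An expression $\sum_{S\in Z_d}\lambda(S)M_S$ is an $nT$-equation if and only if $\sum_{S\in Z_d}\lambda(S)F_B(S)=0$ for all $B$.
\end{lem}

\begin{proof}
Let $B_S$ be the matrix formed by the $B_i$, $i\in S$, in increasing order. Moving the columns that belong to $S$ to the front, and using a row operation, we get
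\[
F_B(S)=(-1)^{\iota(S)}\det\begin{pmatrix}B_S&0\\0&B_{A\setminus S}\end{pmatrix}.
\]
This is $0$ unless $S$ is balanced, and then it is $(-1)^{\iota(S)}\det B_S\det B_{A\setminus S}$.

The vector $z$ is an origin for the set of points $z+d_S$, $S\in Z_d$. By Lemma \ref{lem:gauge}(2), the determinantal functions on this set are exactly the functions $f(z+d_S)=\det B_S$. For these $M_S(f)=F_B(S)$. Now apply Lemma \ref{lem:universal}.
\end{proof}

A mixed finite difference in $m+1$ variables annihilates every polynomial of degree $m$. So $\sum_{S\subset K}(-1)^{\abs S}F_B(S)=0$ whenever $\abs K=m+1$, and we obtain:

\framed{
\begin{thm}[The Relations]\label{thm:relations}
For every $K\subset A$ with $\abs K=m+1$ the polynomial
\[
R_{z,d,K}=\sum_{S\subset K,\ d(S)=m}(-1)^{\abs S+\iota(S)}\,t_{z+d_S}\,t_{z+d-d_S}
\]
is an $nT$-equation. In particular it vanishes at $t_x=\chi(x)\tau_g(x)$ for all $g\in\cN$.
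\end{thm}}

If $d_i=1$ for all $i\in K$, this is a Pl\"ucker relation with $m+1$ terms. The relations of \cite[\S\S14--15]{AB1} are of this kind. In the notation used there, the short relation attached to $I,\delta_J,b,c$ has the monomials of $R_{z,d,K}$ with
\[
d=(\delta_I+\delta_b+\delta_c,\ \delta_J),\qquad K=I\cup\{b,c\},
\]
and the long relation attached to $I,J,a$ has those with
\[
d=(1,\dots,1),\qquad K=J\cup\{a\}\cup(n+I).
\]

\section{Graphs and Polynomials on Balanced Sets.}
\label{sec:graphs}

To show that nothing is missing from Theorem \ref{thm:relations} we need two lower bounds on dimensions. In this section $d=(d_i)_{i\in A}$ is any family of $s\ge1$ positive integers with sum $2m$.

Let $\eta_i(S)=1$ if $i\in S$ and $\eta_i(S)=-1$ otherwise, so that $Z_d$ is defined by $\sum d_i\eta_i=0$. Let $W_d$ be the space of functions $\lambda$ on $Z_d$ with $\lambda(A\setminus S)=(-1)^m\lambda(S)$. It has dimension $\abs{Z_d}/2$. We introduce two spaces of functions on $Z_d$.

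\begin{itemize}
\item Let $\Gamma$ be a graph on $A$, without loops but possibly with multiple edges, in which $i$ has degree $d_i$. Orient its $m$ edges and form the \emph{graph function} $\prod_{ij\in\Gamma}(\eta_i-\eta_j)$. Let $\cG_d\subset W_d$ be the span of the graph functions.
\item Let $\rho=s-m-2$. Let $\cU_d$ be the span of the monomials in the $\eta_i$ whose degree is at most $\rho$ and is congruent to $\rho$ modulo $2$. If $\rho<0$ then $\cU_d=0$.
\end{itemize}

Fix $r\in A$ and let $Z'_d=\{S\in Z_d:r\notin S\}$. A function in $W_d$ or in $\cU_d$ is determined by its restriction to $Z_d'$. On $Z'_d$ we have $\eta_r=-1$, so multiplication by $\eta_r$ can be used to correct the parity of a monomial. Hence $\cU_d$ restricts onto the space of all polynomial functions of degree at most $\rho$ in the $\eta_i$, $i\ne r$.

For $K\subset A\setminus\{r\}$ let $\theta_K$ be the function on $Z'_d$ that is $1$ if $S\subset K$ and $0$ otherwise. It is the product of the $(1-\eta_i)/2$ over $i\notin K\cup\{r\}$. Therefore
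\begin{equation}\label{eq:theta}
\cU_d|_{Z'_d}=\operatorname{span}\{\theta_K: K\subset A\setminus\{r\},\ \abs K\ge m+1\}.
\end{equation}

\begin{lem}\label{lem:bounds}
We have
\[
\dim\cG_d\ge\frac{\abs{Z_d}}2-\binom{s-1}{m+1},\qquad \dim\cU_d\ge\binom{s-1}{m+1}.
\]
\end{lem}

\begin{proof}
We use induction on $s$ and distinguish three cases.

\emph{All $d_i\ge2$.} Then $s\le m$, so the binomial coefficient is zero and we must show that $\cG_d=W_d$. Let $S$ be balanced. There are bipartite graphs with parts $S$ and $A\setminus S$ and with degrees $d_i$. Choose one with the least number of components. Every component contains a cycle, possibly a double edge. Suppose there are two components. Take an edge $ij$ on a cycle of the first and an edge $i'j'$ of the second, with $i,i'\in S$. Replacing them by $ij'$ and $i'j$ joins the two components, a contradiction. So the graph is connected, and its graph function is nonzero exactly at $S$ and $A\setminus S$. These functions span $W_d$.

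\emph{All $d_i=1$.} Then $s=2m$, and this case is classical. Identify $A$ with $\{1,\dots,2m\}$. The graph function of a perfect matching is nonzero exactly on the sets that contain one end of each edge. Among these, the set of left ends is the unique one with the least sum. A noncrossing matching is determined by its left ends. So the graph functions of the noncrossing matchings are independent, by triangularity. Their number is the Catalan number $\binom{2m-1}m-\binom{2m-1}{m+1}$, which is the first bound.

The second bound is trivial for $m=1$. For $m\ge2$ it follows from the independence of the $\theta_K$ with $\abs K=m+1$, a case of Gottlieb's theorem \cite{Go}. To see this independence, let $X$ be the inclusion matrix whose rows are the $m$-subsets and whose columns are the $(m+1)$-subsets of the $(2m-1)$-element set $A\setminus\{r\}$. Let $Y$ have the same columns and the $(m+2)$-subsets as rows. Then $X^{\mathsf T}X=Y^{\mathsf T}Y+3\cdot\mathrm{Id}$ is positive definite, so the columns of $X$ are independent.

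\emph{Some $d_i=1$ and some $d_j\ge2$.} Let $d^\pm$ be obtained from $d$ by deleting the index $i$ and replacing $d_j$ by $d_j\pm1$. The parameters $(s,m,\rho)$ become
\[
(s-1,\,m,\,\rho-1)\ \text{ for }d^+,\qquad (s-1,\,m-1,\,\rho)\ \text{ for }d^- .
\]
Split $Z_d=Z^+\sqcup Z^-$ according to whether $\eta_i=\eta_j$ or $\eta_i=-\eta_j$. Forgetting $\eta_i$ identifies $Z^\pm$ with $Z_{d^\pm}$.

Given a graph with degrees $d^+$, detach one edge from $j$ and attach it to the new vertex $i$. The graph function on $Z^+$ is unchanged. So the restriction of $\cG_d$ to $Z^+$ contains $\cG_{d^+}$. Given a graph with degrees $d^-$, add the edge $ij$. The new graph function vanishes on $Z^+$, and on $Z^-$ it is $\pm2\eta_j$ times the old one. Hence
\[
\dim\cG_d\ge\dim\cG_{d^+}+\dim\cG_{d^-}.
\]

Similarly, the restriction of $\cU_d$ to $Z^-$ contains $\cU_{d^-}$. Multiplying a monomial that defines an element of $\cU_{d^+}$ by $\eta_i+\eta_j$ gives an element of $\cU_d$. It vanishes on $Z^-$, and on $Z^+$ it is $2\eta_j$ times the original. Hence
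\[
\dim\cU_d\ge\dim\cU_{d^+}+\dim\cU_{d^-}.
\]
Both bounds now follow by induction, since $\binom{s-2}{m+1}+\binom{s-2}{m}=\binom{s-1}{m+1}$.
\end{proof}

\section{Completeness.}
\label{sec:complete}

We return to a base $z$ and a shape $d\ne0$. The map $\lambda\mapsto\sum_{S\in Z_d}\lambda(S)M_S$ is an isomorphism from $W_d$ to the span of the monomials of base $z$ and shape $d$. We use it to regard $E_{z,d}$ as a subspace of $W_d$. The form $\sum_S\lambda(S)\lambda'(S)$ is nondegenerate on $W_d$. For $J\subset A$ put $\eta_J=\prod_{i\in J}\eta_i$.

\begin{lem}\label{lem:sandwich}
We have $\eta_A\,\cU_d\subset E_{z,d}\subset\cG_d^\perp$.
\end{lem}

\begin{proof}
The space $\eta_A\,\cU_d$ is spanned by the $\eta_J$ with $\abs J\ge m+2$ and $\abs J\equiv m\pmod2$. These lie in $W_d$. As $F_B$ has degree $m<\abs J$, we have $\sum_{S\subset A}\eta_J(S)F_B(S)=0$. The first inclusion follows from Lemma \ref{lem:F}.

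Let $\Gamma$ be a graph with degrees $d_i$. Index the basis of $\C^m$ by its edges, and let the columns of $B_i$ be the basis vectors of the edges at $i$. After permuting rows and columns, the matrix defining $F_B$ splits into one $2\times2$ block for each edge. So $F_B(y)=\pm\prod_{ij\in\Gamma}(y_i-y_j)$, and the graph function of $\Gamma$ is $\pm2^mF_B(S)$. Lemma \ref{lem:F} gives the second inclusion.
\end{proof}

By Lemma \ref{lem:bounds}, the smallest space in Lemma \ref{lem:sandwich} has dimension at least $\binom{s-1}{m+1}$, and the largest has dimension at most $\binom{s-1}{m+1}$. So all three spaces are equal and have this dimension.

It remains to find a basis. Up to a constant sign, $\eta_A(S)$ is $(-1)^{\abs S}$. So by \eqref{eq:theta} the space $E_{z,d}$ is spanned by the expressions
\[
\sum_{S\in Z_d'}(-1)^{\abs S}\theta_K(S)M_S,\qquad K\subset A\setminus\{r\},\quad\abs K\ge m+1 .
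\]
A balanced set $S\subset K$ satisfies $d(K\setminus S)=d(K)-m$. This gives the identity
\[
(d(K)-m)\,\theta_K=\sum_{i\in K}d_i\,\theta_{K\setminus\{i\}}
\]
on $Z_d'$. Here $d(K)\ge\abs K>m$. Thus the sets with $\abs K>m+1$ are redundant, and $E_{z,d}$ is spanned by the $R_{z,d,K}$ with $r\notin K$. There are $\binom{s-1}{m+1}$ of them. We have proved:

\framed{
\begin{thm}[Completeness]\label{thm:complete}
Let $d\in\Z_{\ge0}^{2n}$ have support $A$ of size $s\ge1$ and sum $2m$, let $z\in\Z^{2n}$ have sum $-m$, and choose $r\in A$. The relations
\[
R_{z,d,K},\qquad K\subset A\setminus\{r\},\quad\abs K=m+1,
\]
form a basis of $E_{z,d}$. In particular
\[
\dim E_{z,d}=\binom{s-1}{m+1},
\]
and there are equations of shape $d$ if and only if $s\ge m+2$. As $z$ and $d$ vary, with one $r$ chosen for each $d$, these relations form a basis of the space of all bilinear difference equations of type $nT$.
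\end{thm}}

The bases $z$ that go with a given shape differ by elements of $\Lambda$. There are $\binom{2n}s\binom{2m-1}{s-1}$ shapes with given $s$ and $m$. So the hierarchy is finite up to translation:

\begin{cor}\label{cor:count}
The basis of Theorem \ref{thm:complete} consists of the translates of
\[
\sum_{m=2}^{2n-2}\ \sum_{s=m+2}^{2n}\binom{2n}{s}\binom{2m-1}{s-1}\binom{s-1}{m+1}
\]
relations. For $n=2,3,4$ this number is $1$, $71$, $2689$.
\end{cor}

\section{The Length of the Relations.}
\label{sec:length}

Let $L(n)$ be the least $L$ such that the bilinear $nT$-equations of length at most $L$ span all bilinear $nT$-equations. Put
\[
\ell_n=3\binom{2n-4}{n-2}+\binom{2n-4}{n-1},
\]
so that $\ell_2,\ell_3,\ell_4,\ell_5=3,7,22,75$ and $\ell_n\sim4^{n-1}/\sqrt{\pi n}$.

\begin{cor}\label{cor:length}
We have $\ell_n\le L(n)\le\binom{2n-1}n<2\ell_n$.
\end{cor}

\begin{proof}
The balanced subsets of $K$ form an antichain, and $\abs K\le2n-1$ for the basis relations. Sperner's theorem gives $L(n)\le\binom{2n-1}n$.

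For the lower bound take $d=(1,1,1,1,2,\dots,2)$, with $s=2n$ and $m=2n-2$. Then $E_{z,d}$ is spanned by the single relation with $K=A\setminus\{r\}$, which contains all $\abs{Z_d}/2$ monomials of base $z$ and shape $d$. A balanced set contains none, two or all four of the entries $1$, and counting these gives $\abs{Z_d}=2\ell_n$. Some member of any spanning set has a nonzero component in $E_{z,d}$, and so has length at least $\ell_n$.

Finally, $\ell_n-\binom{2n-2}{n-1}=\binom{2n-4}{n-2}-\binom{2n-4}{n-1}>0$ and $\binom{2n-1}n<2\binom{2n-2}{n-1}$.
\end{proof}

We will see in Section \ref{sec:examples} that $L(n)=\ell_n$ for $n=2,3$. We have not determined $L(n)$ exactly for $n\ge4$.

The relation used for the lower bound is not even a nonlinear consequence of the others. Let $\cC=\{x\in\Lambda:k_i(x)\ge0\text{ for all }i\}$ be the \emph{positive cone}. We say that $f\colon\Lambda\to\C$ satisfies the \emph{boundary conditions} if $f=0$ outside $\cC$ and $f(x)=\chi(x)$ when $\bk(x)=\bm0$. By \eqref{eq:boundary} every $\sigma_g$ with $g\in\cN$ satisfies them.

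\begin{cor}\label{cor:independent}
Let $d$ be a shape with $s=m+2$. There is a function that satisfies the boundary conditions and all bilinear $nT$-equations of every other shape, but violates an equation of shape $d$.
\end{cor}

\begin{proof}
Choose $z$ and a monomial $t_xt_{x'}$ of the relation spanning $E_{z,d}$, such that $x,x'\in\cC$ and $k_1(x),k_1(x')>4n$. Let $f$ be $\sigma_1$ plus the indicator function of $\{x,x'\}$. The function $\sigma_1$ is supported on $\bk=\bm0$.

In each monomial of a basis relation the two points are distinct and have $\ell^1$-distance $2m\le4n-4$. By \eqref{eq:kx}, no such monomial joins $x$ or $x'$ to the support of $\sigma_1$. As $\sigma_1$ satisfies all relations, $f$ violates exactly the basis relation that contains $t_xt_{x'}$.
\end{proof}

The shapes of the short and long relations have at least $m+1$ entries equal to $1$. For $n\ge3$ the shape $(1,1,1,1,2,\dots,2)$ does not, and neither do its permutations. So the corresponding relations do not follow from those of \cite{AB1}.

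\section{Recovering the $\tau$-Functions from the Relations.}
\label{sec:converse}

The relations with $m=2$ are the three term equations of Hirota and Miwa. For distinct indices $i,i',j,j'$ they have the form
\begin{equation}\label{eq:three}
f(x)f(x-u_i-u_{i'}+u_j+u_{j'})=\pm f(x-u_i+u_j)f(x-u_{i'}+u_{j'})\pm f(x-u_i+u_{j'})f(x-u_{i'}+u_j),
\end{equation}
with the signs given by Theorem \ref{thm:relations}. We call this the relation that \emph{removes} $i,i'$ and \emph{adds} $j,j'$, and we call the second point on the left the \emph{partner} of $x$. By \eqref{eq:kx}, removing $a$ or $n+a$ and adding $b$ or $n+b$ subtracts $\delta_b-\delta_a$ from $\bk$.

\framed{
\begin{thm}[Converse]\label{thm:converse}
Let $f\colon\Lambda\to\C$ satisfy the boundary conditions and the three term relations, and suppose that $f$ has no zeros on $\cC$. Then for every finite $\Omega\subset\Lambda$ there is a $g\in\cN$ with $f=\sigma_g$ on $\Omega$. In particular $f$ satisfies the whole hierarchy.
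\end{thm}}

\begin{proof}
Call $x$ a \emph{seed} if $\bk(x)=\delta_b-\delta_a$ for some $b<a$ and $\beta_c=0$ for all $c\ne a,b$.

First, any values at finitely many seeds are taken by some $\sigma_g$. Indeed, by \eqref{eq:minor} and homogeneity, the value of $\sigma_g$ at a seed is $\pm g_{(a,1-\beta_a),(b,-\beta_b)}$ plus a polynomial in the entries of blocks $(a',b')$ with $a'-b'<a-b$. Distinct seeds give distinct entries. So we can solve for the required entries in order of increasing $a-b$, and put all other off-diagonal entries equal to zero.

It remains to prove the following. For each $x\in\cC$ there is a finite set of seeds such that any solution $f'$ of the boundary conditions and the three term relations which equals $f$ on this set also equals $f$ at $x$. We use induction on the height $\sum k_i$ of $\bk=\bk(x)$, the case $\bk=\bm0$ being clear. In each case below the partner lies in $\cC$ and has smaller height. So we may assume that $f$ and $f'$ take the same nonzero value there, and divide by it.

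\emph{Some $k_i\ge2$.} Remove $i,n+i$ and add $i-1,n+i-1$. The partner has label $\bk-2\alpha_i$, and the four points on the right of \eqref{eq:three} have label $\bk-\alpha_i$.

\emph{All $k_i\le1$, and $\{i:k_i=1\}$ is not an interval.} Let $(b,a]$ and $(b',a']$ be two maximal intervals in this set, with $b<a<b'<a'$. Remove $a,a'$ and add $b,b'$. In one product on the right both points have smaller height. The other product contains a point with label $\bk-(\delta_b-\delta_{a'})$. Its coefficient of $\alpha_{a+1}$ is $-1$, so this product vanishes.

\emph{$\bk=\delta_b-\delta_a$ with $b<a$.} We use a second induction, on $\sum_{c\ne a,b}\abs{\beta_c}$. If this is zero, $x$ is a seed. Otherwise pick $c\ne a,b$ with $\beta_c\ne0$. Remove $a$ and one of $c,n+c$, and add $b$ and the other one. The partner has label $\bm0$. One product on the right involves a point with label $\bm0$ and a point with label $\bk$ in which $\beta_c$ has changed by $\pm1$. We make the choice that decreases $\abs{\beta_c}$. The other product has labels $\delta_b-\delta_c$ and $\delta_c-\delta_a$. If $b<c<a$ both have smaller height, and otherwise this product vanishes.
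\end{proof}

One would like to drop the hypothesis on zeros, perhaps at the price of adding equations of degree three or four. This is impossible. The counterexample uses a simple permutation, in the sense of \cite{AA}.

\framed{
\begin{thm}[No Bounded Degree]\label{thm:nobound}
For all $n\ge2$ and $D\ge1$ there is a function $f\colon\Lambda\to\C$ with the following properties.
\begin{enumerate}
\item It satisfies the boundary conditions.
\item Every polynomial of degree at most $D$ that vanishes on all $\sigma_g$, $g\in\cN$, vanishes on $f$.
\item Some polynomial that vanishes on all $\sigma_g$, $g\in\cN$, does not vanish on $f$.
\end{enumerate}
\end{thm}}

\begin{proof}
Let $x=(p,-q)$ have label $\kappa\alpha_1$ with $\kappa\ge1$. By homogeneity, $\sigma_g(x)$ depends only on the block $(1,0)$ of $g$. By \eqref{eq:minor} it is, up to a sign independent of $g$, the $\kappa\times\kappa$ minor of this block with rows $q_1<j\le p_1$ and columns $p_0<j\le q_0$. In particular the entries of the block are, up to sign, values of $\sigma_g$ at points with label $\alpha_1$.

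Choose an even $h>\max(D,3)$, and let $\omega$ be the permutation $2,4,\dots,h,1,3,\dots,h-1$ of $\{1,\dots,h\}$. It maps no interval of length $2,\dots,h-1$ onto an interval. Indeed, such an interval either has images of a single parity, or has both $h$ and $1$ among its images. Let $g_0-1$ have entries $1$ in the positions $((1,\omega(j)),(0,j))$, $1\le j\le h$, and no other nonzero entries. Then $\sigma_{g_0}$ is supported on the labels $\bm0$, $\alpha_1$ and $h\alpha_1$, and it is nonzero at some point $x_*$ with label $h\alpha_1$. Let $f$ be obtained from $\sigma_{g_0}$ by doubling the values at all points with label $h\alpha_1$. Then (1) holds.

For (2), let $P$ have degree at most $D$ and vanish on all $\sigma_g$. Since $\sigma_g(x)$ is homogeneous of degree $\bk(x)$ in the entries of $g$, we may assume that $P$ is homogeneous for the grading $\deg t_x=\bk(x)$. Consider a monomial of $P$ that is nonzero on $\sigma_{g_0}$. Say it has $\mu$ factors with label $h\alpha_1$ and $\mu'$ factors with label $\alpha_1$. The number $\mu h+\mu'$ is the same for all such monomials, and $0\le\mu'\le D<h$. So $\mu$ is the same for all of them, and $P(f)=2^\mu P(\sigma_{g_0})=0$.

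For (3), the first paragraph expresses $\sigma_g(x_*)$, for all $g\in\cN$, as a fixed polynomial in values of $\sigma_g$ at points with label $\alpha_1$. The functions $f$ and $\sigma_{g_0}$ agree at those points and differ at $x_*$.
\end{proof}

\section{$2T$ and $3T$ Relations.}
\label{sec:examples}

To write a relation in terms of the $\tau_\bk^{(\bb)}$, substitute $t_x=\chi(x)\tau_g(x)$. Up to a sign common to all terms, this multiplies the term indexed by $S$ by $\chi(d_S)\chi(d-d_S)$, where $\chi$ is given on all of $\Z^{2n}$ by the last formula in \eqref{eq:sigma}.

For $n=2$ the only shape with $s\ge m+2$ is $(1,1,1,1)$. So every bilinear difference equation of type $2T$ is a linear combination of translates of
\[
\tau_k^{(\alpha,\beta)}\tau_k^{(\alpha+1,\beta+1)}
=\tau_k^{(\alpha+1,\beta)}\tau_k^{(\alpha,\beta+1)}
+\tau_{k+1}^{(\alpha,\beta+1)}\tau_{k-1}^{(\alpha+1,\beta)} .
\]

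For $n=3$ the $71$ relations of Corollary \ref{cor:count} are distributed as follows.
\[
\begin{array}{c|c|c|c|c}
\text{shape, up to order}&m&\text{number of shapes}&\text{relations per shape}&\text{length}\\ \hline
(1,1,1,1,0,0)&2&15&1&3\\
(1,1,1,1,2,0)&3&30&1&4\\
(1,1,1,1,1,1)&3&1&5&4\\
(1,1,1,1,1,3)&4&6&1&5\\
(1,1,1,1,2,2)&4&15&1&7
\end{array}
\]
In particular $L(3)=7$.

For an example from the last row take $d=(1,2,1,1,2,1)$ and $K=\{0,1,2,3,5\}$. The balanced subsets of $K$ are $\{0,2,3,5\}$ and the six sets $\{1,i,j\}$ with $\{i,j\}\subset\{0,2,3,5\}$. Write $\bk=k\alpha_1+\ell\alpha_2$ and $\bb=(\alpha,\beta,\gamma)$, and take the base $z$ with
\[
(z_0,z_2,z_3,z_4,z_5)=(-k-1-\alpha,\ \ell-1-\gamma,\ \alpha,\ \beta,\ \gamma),\qquad\textstyle\sum z_i=-4 .
\]
The sets $\{0,2,3,5\}$, $\{0,1,2\}$ and $\{1,3,5\}$ then contribute with one sign, and the other four with the opposite sign. The result is the seven term relation \eqref{eq:seven}.

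\end{document}
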